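# One short proof for the three profit-sharing games

Claude

*Autonomous unpublished manuscript*

**Abstract.** Augustine, Chen, Elkind, Fanelli, Gravin and Shiryaev studied three rules for sharing submodular team profits: Fair Value, Labor Union and Shapley. They showed that all three give potential games, with price of anarchy at most 2, 2 and 2 − 1/n respectively. For the first two rules, they showed that maximum-gain dynamics approach this guarantee quickly. We give one short, self-contained proof of these results, with the same constants and step counts. The three efficiency bounds come from a single telescoping sum. Its only parameter is the probability that a player is paid as if she were alone. The proof also closes a gap in the original argument for 2 − 1/n.

## 1. The model and the theorem

There are players $N=\{1,\dots,n\}$ and finitely many parties. Party $j$ has a non-decreasing submodular profit function $v_j:2^N\to\mathbb R_{\ge0}$ with $v_j(\emptyset)=0$. Write $v_j(i\mid A)=v_j(A\cup\{i\})-v_j(A)$, which is $0$ when $i\in A$. Monotonicity and submodularity give

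$$v_j(i\mid A)\ \ge\ v_j(i\mid B)\qquad\text{for all }A\subseteq B\subseteq N\text{ and all }i\in N. \tag{1}$$

Note that (1) includes the case $i\in B$.

In a *state* $S$, each player belongs to one party. Let $Q_j$ be the possibly empty team of party $j$. The *total profit* is $f(S)=\sum_j v_j(Q_j)$, and $\mathrm{OPT}=\max_S f(S)$. A player $i\in Q_j$ is paid

$$u_i=\mathbb E\,v_j(i\mid R),$$

where the set $R\subseteq Q_j\setminus\{i\}$ depends on the rule.

- **Fair Value.** $R$ consists of all her teammates.
- **Labor Union.** $R$ consists of the teammates who joined before her. The state records the order of arrival. A player who moves goes to the end of her new team, and a player who stays keeps her place. Unaffiliated players form an extra party with $v_0\equiv0$.
- **Shapley.** $R$ consists of her predecessors in a uniformly random order of $Q_j$.

For $\emptyset\ne C\subseteq Q$, put

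$$w_Q(C)=\frac{(|C|-1)!\,(|Q|-|C|)!}{|Q|!},\qquad\text{and let}\qquad \varphi_j(Q)=\sum_{\emptyset\neq C\subseteq Q}w_Q(C)\,v_j(C).$$

Under the Shapley rule, $R\cup\{i\}$ equals a given set $C$ with $i\in C\subseteq Q_j$ with probability $w_{Q_j}(C)$.

Let $\Delta_i\ge0$ be the gain of player $i$ from a best response. Fix $\alpha\ge0$, and call $i$ *eligible* if $\Delta_i>\alpha u_i$. An *$\alpha$-Nash equilibrium* is a state with no eligible player.

In the *basic $\alpha$-Nash dynamic* $S_0,S_1,\dots$, a player whose gain is largest among the eligible players makes a best response. If nobody is eligible, the state stays fixed. Taking $\alpha=0$ gives Nash equilibria and the basic Nash dynamic. (The definition in [1] maximizes the gain over all players, but the proof there maximizes over eligible players. We follow the proof. Every move allowed by the former reading is also allowed by ours.)

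**Theorem** (after [1]). *Let $\beta=2$ for Fair Value and Labor Union games, and $\beta=2-1/n$ for Shapley games. Put $\gamma=\beta+\alpha$.*

**(a) Niceness.** *In every state, $\sum_i u_i\le f$ and $\mathrm{OPT}\le\beta f+\sum_i\Delta_i$.*

**(b) Potentials.** *When a player moves, the change in $f$ equals the change in her payoff in a Fair Value game. It is at least that change in a Labor Union game. In a Shapley game, the change in $\Phi=\sum_j\varphi_j(Q_j)$ equals the change in her payoff. Hence all three games have pure Nash equilibria, and the first two have price of stability $1$.*

**(c) Price of anarchy.** *Every $\alpha$-Nash equilibrium has $f\ge\mathrm{OPT}/\gamma$.*

**(d) Convergence.** *In Fair Value and Labor Union games, for every initial state and every $0<\varepsilon<1$,*

$$f(S_t)\ge(1-\varepsilon)\frac{\mathrm{OPT}}{\gamma}\qquad\text{for all }t\ge\Big\lceil\frac n\gamma\ln\frac1\varepsilon\Big\rceil .$$

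*More generally, (c) holds for every game with an objective $f\ge0$ that satisfies (a) for some $\beta>0$. So does (d), provided each improving move raises $f$ by at least the mover's gain. This covers all perfect $\beta$-nice games in the sense of [1].*

In the numbering of the arXiv version of [1], this statement contains all five theorems, Corollaries 1–4 and Propositions 1–2. We do not reprove the side results in Propositions 3–6.

## 2. Previous proofs and what is new

**The original proof.** The paper [1] analyzes efficiency separately for each rule. It proves convergence twice, for $\alpha=0$ and for general $\alpha$, through a recurrence lemma. For the Shapley bound, it first sets aside states with all players in one team. It then splits players into two cases, expands their payoffs over subsets, exchanges sums and evaluates a binomial sum. The Shapley potential is verified by a further calculation with factorials.

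**The best known ingredients.**

- The factor 2 follows from Vetta's short argument for valid utility games [11]. This is a smoothness argument in Roughgarden's sense [10], and its telescoping step goes back to Fisher, Nemhauser and Wolsey [6]. As it stands, it does not give $2-1/n$.
- Deriving convergence from niceness is due to Awerbuch et al. [3]. Anshelevich, Postl and Wexler [2] give a generalization, using the same geometric contraction as [1].
- The function $\varphi_j$ is the potential of Hart and Mas-Colell [7]. Casajus expressed it as the expected worth of a random partition. See [5], which also explains the link with the Chinese restaurant process.
- Refinements of the factor 2 for Shapley-type sharing appear in Kleinberg and Oren [8] for project selection, and in Marden and Roughgarden [9] for resource allocation. Closest to our inequality (2) is a per-player estimate of Ben-Porat and Tennenholtz [4]. It also uses the weight $(n-1)/n$, in facility location games, where the value is a maximum.

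**What is new.** The contribution is a single argument for the whole theorem.

1. One inequality, (2), replaces the three efficiency analyses. The sharp Shapley constant for arbitrary monotone submodular profits then takes the same telescoping sum as Vetta's factor 2. There is no expansion over subsets, binomial identity, membership case split or exceptional state.
2. One inequality, (3), handles exact equilibria, approximate equilibria and both dynamics.
3. The argument repairs the arXiv proof of the $2-1/n$ bound, whose treatment of the exceptional state is incorrect (Section 4).
4. For Shapley games, [1] bounds only exact equilibria. Our argument applies to every state, so it also bounds approximate equilibria and the dynamics.

For the first two rules taken alone, the proof compresses the known method of [3, 11] and is not a different method. The proof of the Shapley potential uses the viewpoint of [5]. I claim no priority for these ingredients, or for (2) in isolation. My line-by-line comparison is with the arXiv version of [1], not with its journal version or the full texts of [4, 9].

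No cited result is used in the proof.

## 3. Proof of the theorem

### (a) Niceness

Along any order of $Q_j$, the players' marginal contributions to their predecessors sum to $v_j(Q_j)$. Labor Union pays these amounts, Shapley pays their averages, and Fair Value pays no more, by (1). Hence $\sum_i u_i\le f$.

Put $p=1/n$ for the Shapley rule and $p=0$ for the other two, so that $\beta=2-p$. Suppose player $i$ chooses party $j$, whether by moving or by staying. She receives $\mathbb E\,v_j(i\mid R)$, where $R\subseteq Q_j$ always and $R=\emptyset$ with probability at least $p$. Indeed, under the Shapley rule she comes first with probability at least $1/n$. By (1), $v_j(i\mid R)$ is never below $v_j(i\mid Q_j)$. So for all $i$ and $j$,

$$u_i+\Delta_i\ \ge\ p\,v_j(i\mid\emptyset)+(1-p)\,v_j(i\mid Q_j). \tag{2}$$

Let $(O_j)$ be the teams of an optimal state. For $i\in O_j$, let $A_i=\{k\in O_j:k<i\}$. Apply (2), then (1), and telescope:

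$$
\begin{aligned}
\sum_{i\in O_j}(u_i+\Delta_i)
&\ge\sum_{i\in O_j}\big[\,p\,v_j(i\mid A_i)+(1-p)\,v_j(i\mid Q_j\cup A_i)\,\big]\\
&=p\,v_j(O_j)+(1-p)\big[v_j(Q_j\cup O_j)-v_j(Q_j)\big]\\
&\ge v_j(O_j)-(1-p)\,v_j(Q_j).
\end{aligned}
$$

Summing over $j$ and using $\sum_i u_i\le f$ gives $\mathrm{OPT}\le(2-p)f+\sum_i\Delta_i$.

### (b) Potentials

A move of player $i$ from party $j$ to party $k\ne j$ changes $f$ by

$$v_k(i\mid Q_k)-v_j(i\mid Q_j\setminus\{i\}).$$

Under Fair Value and Labor Union, the first term is her new payoff. The second term equals her old payoff under Fair Value. Under Labor Union it is at most her old payoff, by (1).

For the Shapley rule, take a uniformly random permutation of $Q$ and write it in cycle notation. A nonempty set $C\subseteq Q$ forms a cycle with probability $w_Q(C)$, since there are $(|C|-1)!$ cycles on $C$ and $(|Q|-|C|)!$ permutations of the rest. Thus $\varphi_j(Q)$ is the expected total $v_j$-value of the cycles.

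Now erase a player $i\in Q$ from her cycle $C_i$. This leaves a uniformly random permutation of $Q\setminus\{i\}$, since each such permutation arises in exactly $|Q|$ ways. No other cycle changes. Hence

$$\varphi_j(Q)-\varphi_j(Q\setminus\{i\})=\mathbb E\,v_j(i\mid C_i\setminus\{i\}).$$

The right side is her Shapley payoff in team $Q$, because $C_i$ has the same distribution as $R\cup\{i\}$. So the Fair Value computation applies with $\varphi_j$ in place of $v_j$.

Consequently, a state maximizing $f$ in the first two games, or $\Phi$ in the third, is a Nash equilibrium.

### (c) and (d) Price of anarchy and convergence

Let $\delta(S)$ be the largest gain of an eligible player, or $0$ if there is none. Every player, eligible or not, satisfies $\Delta_i\le\alpha u_i+\delta(S)$. So (a) gives

$$\mathrm{OPT}\ \le\ \gamma f(S)+n\,\delta(S). \tag{3}$$

At an $\alpha$-Nash equilibrium $\delta=0$, which proves (c).

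For (d), let $D_t=\max\{0,\ \mathrm{OPT}-\gamma f(S_t)\}$. By (b), the step from $S_t$ raises $f$ by at least $\delta(S_t)$. By (3), $\delta(S_t)\ge D_t/n$. Therefore

$$D_{t+1}\le\max\{0,\ (1-\gamma/n)D_t\}\le e^{-\gamma/n}D_t .$$

Since $D_0\le\mathrm{OPT}$, we get $D_t\le\varepsilon\,\mathrm{OPT}$ for all $t\ge(n/\gamma)\ln(1/\varepsilon)$. This is (d).

The proof of (c) used only (a). The proof of (d) also used that an improving move raises $f$ by at least the mover's gain. This gives the general statement. ∎

## 4. Sharpness and a by-product

Nothing in this section is needed for the theorem. The two examples are of a standard kind (compare [8, 11]).

**The bound $2+\alpha$ is attained.** Take two players and two parties. Let $v_1(Q)=1$ for nonempty $Q$. Let $v_2(Q)=1+\alpha$ if $1\in Q$, and $v_2(Q)=0$ otherwise. Put player 1 in party 1 and player 2 in party 2.

Under Fair Value or Labor Union, we have $u_1=1$, $\Delta_1=\alpha$ and $u_2=\Delta_2=0$. So this state is an $\alpha$-Nash equilibrium with profit $1$. Swapping the players gives profit $2+\alpha$.

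**The bound $2-1/n$ is attained for every $n\ge2$.** Take two parties, with $v_1(Q)=1$ for nonempty $Q$ and $v_2(Q)=|Q|/n$. Put everyone in party 1.

Under the Shapley rule, each player earns $1/n$ and would earn $1/n$ by moving. So this state is a Nash equilibrium with profit $1$. Moving all but one player to party 2 gives profit $2-1/n$. The lower bound given in [1, Proposition 6] is $2-2/(n+1)$.

This example also exhibits the gap mentioned in Section 2. The arXiv proof of [1, Theorem 5] begins by asserting that an equilibrium with all players in one party is optimal. It then excludes that case in order to obtain the term $1/n$. Here such an equilibrium attains the worst possible ratio. Inequality (2) needs no such exclusion.

Finally, a standard potential-counting argument (compare [2, 10]) turns (3) into a guarantee for Shapley dynamics. Let $H_n=1+\frac12+\dots+\frac1n$.

**Corollary.** *In a Shapley game, let $\gamma=2-1/n+\alpha$ and $0<\varepsilon<1$. Along any basic $\alpha$-Nash dynamic, $f(S_t)\ge(1-\varepsilon)\mathrm{OPT}/\gamma$ holds at all but at most $\lceil nH_n/(\gamma\varepsilon)\rceil$ times $t$.*

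*Proof.* We may assume $\mathrm{OPT}>0$. For $1\le c\le|Q|$, the weights $w_Q(C)$ of the sets of size $c$ sum to $1/c$. By monotonicity, $0\le\Phi\le H_nf$.

Call a time *bad* if the stated inequality fails. By (b), $\Phi$ never decreases along the dynamic. By (b) and (3), it rises by more than $\varepsilon\,\mathrm{OPT}/n$ at each bad time. At the $k$-th bad time, therefore,

$$(k-1)\,\frac{\varepsilon\,\mathrm{OPT}}{n}\ \le\ \Phi\ \le\ H_nf\ <\ \frac{H_n\,\mathrm{OPT}}{\gamma}.$$

Hence $k\le\lceil nH_n/(\gamma\varepsilon)\rceil$. ∎
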